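\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sm}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HF}{{\rm HF}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\pGr}{{\rm pGr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
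\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}

\title{\bf Hartree--Fock Degree of the Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We count the complex solutions of the closed-shell Hartree--Fock equations for any
number of electrons and basis functions. A formula was known for two electrons or
two holes, and the general case was raised by Burton, Gross and Thom. The count is
the total degree of the conormal variety of symmetric matrices of bounded rank, and
we extract it from a single Pfaffian. It is attained by the Coulomb integrals of every
molecule in a suitable Gaussian basis. We also find the exponential order of the
largest number of real solutions, and we extend the count to complex and
Kramers-restricted orbitals.
\end{abstract}

\section{Introduction}

Most computations in quantum chemistry begin with the Hartree--Fock approximation.
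It replaces the wave function of a molecule by a single Slater determinant at which
the energy is stationary. After a finite basis has been chosen, this leads to an
eigenvalue problem whose matrix depends on its own eigenvectors \cite{Roo}. That
problem has many solutions. Chemists use them as models for excited states and as
building blocks for correlated wave functions. Real solutions can collide and
disappear when the nuclei move, and holomorphic Hartree--Fock theory \cite{HT} follows
them into the complex domain. It is therefore a basic question how many complex
solutions there are.

We study the restricted closed-shell model, for $2d$ electrons in $n$ real orthonormal
basis functions, where $0<d<n$. Let $\Sm$ be the space of complex symmetric
$n\times n$ matrices. The unknown is a density matrix, which is a point in the
projection Grassmannian \cite{DFRS}
$$ \pGr(d,n)\,=\,\{\,P\in\Sm \,:\, P^2=P,\ \tr P=d\,\}. $$
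We write $D=d(n-d)$ and $N=\binom{n+1}{2}$ for the dimensions of $\pGr(d,n)$ and $\Sm$.
The data are a matrix $h\in\Sm$ of one-electron integrals and a tensor $g$ of
two-electron integrals, with $g_{ijkl}=g_{jikl}=g_{klij}$. The
\emph{Hartree--Fock equations} say that $P$ commutes with its Fock matrix:
\begin{equation}\label{eq:HF}
[\,P,\,h+G(P)\,]\,=\,0,\qquad\text{where}\quad
G(P)_{ij}\,=\,\sum_{k,l}\,(2g_{ijkl}-g_{ikjl})\,P_{kl}.
\end{equation}
Their solutions are the critical points on $\pGr(d,n)$ of the energy
$E(P)=2\tr(hP)+\tr(P\,G(P))$. The number of complex solutions for generic $(h,g)$ is the
\emph{Hartree--Fock degree} $\HF(d,n)$. We set $\HF(0,n)=\HF(n,n)=1$.

The counting problem goes back to Stanton \cite{Sta}, who found the number $(3^n-1)/2$
for $d=1$ in a simplified model. Burton, Gross and Thom \cite{BGT} identified this
number as $\HF(1,n)=\HF(n-1,n)$. It is also the number of eigenvectors of a generic
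quartic \cite{CS}. They raised the problem of a closed formula for more electrons
\cite[Section~3]{BGT}. The only general result they report is a pair of bounds $2^K$ and
$2^{n^2-K}$, with $K=\min(d,n-d)$, which Fukutome \cite{Fuk} gave for orbitals with complex
coefficients. Other counts on Grassmannians concern different objective functions.
A generic linear function of $P$ has $\binom nd$ critical points \cite{LLY}, and
Rayleigh--Ritz degrees \cite{BFHP,SSW} refer to a generic operator on the whole
many-electron space.

Our strategy comes from the work of Borovik, Sturmfels and Sverrisd\'ottir \cite{BSS}
on coupled cluster theory. They move a nonlinear eigenvalue problem from the
Grassmannian to a graph in a product of projective spaces. There it is counted by the
total degree, which they evaluate for $d=2$ as the volume of a polytope of Gel'fand--Tsetlin type.
For Hartree--Fock theory, the role of the graph is played by the following cone in $\Sm\times\Sm$:
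$$ \cY(d,n)\,=\,\{\,(A,B)\,:\, AB=BA=0,\ \rank A\le d,\ \rank B\le n-d\,\}. $$
This defines the conormal variety of the symmetric matrices of rank at most $d$. Its
multidegrees in $\PP^{N-1}\times\PP^{N-1}$ are the algebraic degrees $\delta(m,n,d)$
of semidefinite programming \cite{NRS}. Their sum is the \emph{total degree}, i.e.\ the
degree of the cone $\cY(d,n)$; see \cite{vdW}.

\begin{theorem}\label{thm:main}
For generic $(h,g)$, all solutions of \eqref{eq:HF} are nondegenerate, and their number
is the total degree of $\,\cY(d,n)$. In symbols,
$$ \HF(d,n)\,=\,\sum_m \delta(m,n,d). $$
For arbitrary $(h,g)$, there are at most $\HF(d,n)$ isolated solutions.
\end{theorem}

The proof occupies Section~\ref{sec2}. Its point is that the Hartree--Fock equations
are a limit of linear sections of $\cY(d,n)$, and that no solution is lost in the limit.
In Section~\ref{sec3} we evaluate the degree, for all $d$ at once. For $1\le i<j$ we set
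$\psi_{ij}=\sum_{k=i}^{j-1}\binom{i+j-2}{k}$ and
$$ m_{ij}=\bigl(z^2-(-1)^{i+j}\bigr)\psi_{ij}+\bigl((-1)^j-(-1)^i\bigr)2^{i+j-2}z,
\qquad m_{0j}=2^{j-1}\bigl(z-(-1)^j\bigr). $$

\begin{theorem}\label{thm:pf}
The generating function of the Hartree--Fock degrees is the Pfaffian
$$ \sum_{d=0}^n \HF(d,n)\,z^d\,=\,\Pf(m_{ij}). $$
The indices of this skew-symmetric matrix are $1,\ldots,n$ for even $n$, and
$0,1,\ldots,n$ for odd $n$.
\end{theorem}

In chemistry, $h$ and $g$ are not free parameters, and the real solutions matter most.
Section~\ref{sec4} addresses both issues. A \emph{contracted Gaussian} is a finite real
linear combination of functions $\exp(-\alpha\|x-c\|^2)$ on $\RR^3$, with $\alpha>0$.

\begin{theorem}\label{thm:real}
Fix any nuclear charges and positions. There is an orthonormal basis of $n$ contracted
Gaussians for which \eqref{eq:HF} has exactly $\HF(d,n)$ complex solutions, and at least
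$(2/\sqrt e)^{D}$ of these are real local minima of the energy. Moreover,
$\HF(d,n)\le(25/2)^D$. Hence the largest number of isolated real solutions is
$2^{\Theta(d(n-d))}$, uniformly in $d$ and $n$.
\end{theorem}

Section~\ref{sec5} treats the two other closed-shell models, with complex and with
quaternionic orbitals. Before turning to the proofs, we look at the first new case.

\begin{example}[$d=2,n=4$]\label{ex:24}
This is the setting of the molecule ${\rm H}_4$ in a minimal basis. The class of
$\cY(2,4)$ in $\PP^9\times\PP^9$ is known from \cite{NRS}. It equals
$$ 10\,s^7t^3+30\,s^6t^4+42\,s^5t^5+30\,s^4t^6+10\,s^3t^7. $$
The coefficients add up to $\HF(2,4)=122$. The Pfaffian
$m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}$ is
\begin{multline*}
(z^2+4z+1)(10z^2+64z+10)-(3z^2-3)(10z^2-10)+(7z^2+16z+7)(3z^2-16z+3)\\
=\,z^4+40z^3+122z^2+40z+1.
\end{multline*}
The coefficient $40=(3^4-1)/2$ recovers the count for two electrons. \hfill$\diamond$
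\end{example}

\begin{example}
Theorem~\ref{thm:pf} gives the following values of $\HF(d,n)=\HF(n-d,n)$:
$$\begin{array}{c|rrrrrr}
 & n=2&3&4&5&6&7\\ \hline
d=1&4&13&40&121&364&1093\\
d=2&1&13&122&1042&8683&72271\\
d=3& &1&40&1042&23544&510835
\end{array}$$
Water in a minimal basis has $d=5$ and $n=7$. Its equations thus have at most $72271$ isolated
solutions, and exactly that many after a generic perturbation of the integrals.
\end{example}

\section{Intersecting the conormal variety}\label{sec2}

This section is devoted to Theorem~\ref{thm:main}. We abbreviate $X=\pGr(d,n)$ and
$\cY=\cY(d,n)$, and we equip $\Sm$ with the bilinear form $\tr(AB)$. Let $\mathcal G$
be the space of self-adjoint linear maps $\Sm\to\Sm$. We first note that every quadratic
form on $\Sm$ occurs in some energy function.

\begin{lemma}\label{lem:generic}
The map $g\mapsto G$ is a linear isomorphism onto $\mathcal G$, defined over $\RR$.
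\end{lemma}

\begin{proof}
Tensors with the symmetries of $g$ are the same as elements of $\mathcal G$. Since $P$ is
symmetric, the tensor of $G$ is $2g_{ijkl}-\frac12(g_{ikjl}+g_{iljk})$. This equals
$\frac52g-\frac32\pi(g)$, where $\pi$ is the projection onto fully symmetric tensors.
So our map has the eigenvalues $1$ and $\frac52$.
\end{proof}

The complex group $O(n)$ acts on $\Sm$ by conjugation. We use two standard facts about its orbits.
First, \emph{similar matrices in $\Sm$ lie in the same orbit}. Indeed, if $A$ and
$RAR^{-1}$ are symmetric, then $R^TR$ commutes with $A$. Choose a square root $S$ of $R^TR$ that is a
polynomial in $R^TR$. Then $RS^{-1}$ is orthogonal and conjugates $A$ to $RAR^{-1}$.
Second, the tangent space at $P$ to its orbit consists of the matrices $[\Omega,P]$ with $\Omega$
skew-symmetric. We have $\tr(F[\Omega,P])=\tr(\Omega[P,F])$, and $[P,F]$ is skew-symmetric
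for $F\in\Sm$. Therefore
\begin{equation}\label{eq:normal}
F\in\Sm\ \text{ is orthogonal to the orbit of $P$ at $P$}\quad\Longleftrightarrow\quad[P,F]=0.
\end{equation}
In particular, $X$ is a single orbit, and its conormal bundle is the smooth $N$-dimensional variety
$$ \cZ\,=\,\{\,(P,F)\in X\times\Sm\,:\,[P,F]=0\,\}. $$
The solutions of \eqref{eq:HF} correspond to the zeros of the map
$$ \Phi_0:\,\cZ\to\Sm,\quad (P,F)\mapsto F-h-G(P). $$
A solution is \emph{nondegenerate} if the derivative of $\Phi_0$ is invertible there.
Since $E$ has gradient $2(h+G(P))$, this means that the Hessian of $E|_X$ is nonsingular.

The next lemma will keep solutions from escaping to infinity.

\begin{lemma}\label{lem:infinity}
For generic $G\in\mathcal G$, the only $P\in\Sm$ with $P^2=0$ and $[P,G(P)]=0$ is $P=0$.
\end{lemma}

\begin{proof}
Square-zero matrices of the same rank are similar. So the nonzero ones in $\Sm$ form finitely
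many orbits, and each orbit $\mathcal O$ is stable under scaling. Fix $P\in\mathcal O$.
The map $\mathcal G\to\Sm$, $G\mapsto G(P)$ is surjective, because a symmetric bilinear form
can pair a given nonzero vector with the other vectors in any prescribed linear way.
By \eqref{eq:normal}, the condition $[P,G(P)]=0$ thus defines a subspace of codimension
$\dim\mathcal O$ in $\mathcal G$. This subspace depends only on the line through $P$, and these lines form a family
of dimension $\dim\mathcal O-1$. The union of the subspaces is therefore not Zariski dense in $\mathcal G$.
\end{proof}

We now relate $\cZ$ to $\cY$. A pair $(A,B)\in\Sm\times\Sm$ lies in $\cY$ if and only if
${\rm im}\,A\subseteq U\subseteq\ker B$ for some $U\in\Gr(d,n)$. Let $\cU$ and $\cQ$ be the tautological
subbundle and quotient bundle on $\Gr(d,n)$. Then $\cY$ is the image of the total space of
\begin{equation}\label{eq:E}
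\cE\,=\,\Sym^2\cU\,\oplus\,\Sym^2\cQ^*.
\end{equation}
This is the desingularization in \cite[Section~3]{BR}. The map is birational, because $U={\rm im}\,A$
on the open set $\cY^\circ\subset\cY$ where $A+B$ is invertible. So $\cY$ is irreducible of
dimension $N$.

\begin{lemma}\label{lem:chart}
For $\eps\ne0$, the open subset of $\cZ$ where $\det(I+\eps F)\neq0$ is isomorphic to $\cY^\circ$ via
$$ (P,F)\,\mapsto\,\bigl(\,P(I+\eps F),\ (I-P)(I+\eps F)\,\bigr). $$
The inverse is given by $P=A(A+B)^{-1}$ and $F=(A+B-I)/\eps$.
\end{lemma}

\begin{proof}
Since $P$ and $F$ commute, the two displayed matrices are symmetric and their products vanish. They have
ranks $d$ and $n-d$, and their sum is $I+\eps F$. Conversely, let $(A,B)\in\cY^\circ$ and $M=A+B$.
Then $\rank A=d$ and $AM=MA=A^2$. Hence $AM^{-1}$ is a symmetric idempotent of rank $d$ which
commutes with $M$. The two morphisms are inverse to each other.
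\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $(P,F,G)\mapsto(F-G(P),G)$ from $\cZ\times\mathcal G$ to $\Sm\times\mathcal G$ is a morphism
of smooth varieties of equal dimension. By generic smoothness, for generic $(h,G)$ there are finitely
many solutions $P_1,\ldots,P_r$, and all are nondegenerate. Fix such a pair, with $G$ as in
Lemma~\ref{lem:infinity}. By Lemma~\ref{lem:generic}, it suffices to show $r=\deg\cY$.
We intersect $\cY$ with
$$ L_\eps\,=\,\{\,(A,B)\,:\,A+B=I+\eps\,(h+G(A))\,\}\qquad\text{for small }\eps\ne0 . $$
This is an affine subspace of codimension $N$ in $\Sm\times\Sm$. On $\cY$ we have $A(A+B)=(A+B)A=A^2$.
Hence every point of $\cY\cap L_\eps$ satisfies
\begin{equation}\label{eq:deformed}
A^2=A+\eps A\,(h+G(A))\qquad\text{and}\qquad[A,\,h+G(A)]=0 .
\end{equation}
A common point at infinity of the closures in $\PP^{2N}$ is a nonzero pair $(A,B)\in\cY$ with
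$A+B=\eps G(A)$. For such a pair we have $A\neq0$, and in the same way
\begin{equation}\label{eq:deformedinf}
A^2=\eps A\,G(A)\qquad\text{and}\qquad[A,G(A)]=0.
\end{equation}

First we claim that, for small $\eps\neq 0$, there are no common points at infinity and
$\cY\cap L_\eps$ is bounded independently of $\eps$. Otherwise there is a sequence $\eps_k\to0$ with either
nonzero solutions $A_k$ of \eqref{eq:deformedinf}, or solutions $A_k$ of \eqref{eq:deformed} with
$\|A_k\|\to\infty$. We divide the equations by $\|A_k\|^2$ and pass to a subsequence such that
$A_k/\|A_k\|$ converges. The limit $P$ has norm one and satisfies $P^2=0$ and $[P,G(P)]=0$.
This contradicts Lemma~\ref{lem:infinity}.

Next, let $(A_k,B_k)\in\cY\cap L_{\eps_k}$ be a convergent sequence with $\eps_k\to0$. Its limit has the
form $(P,I-P)$ and lies in $\cY$. By \eqref{eq:deformed}, $P$ is an idempotent that commutes with
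$h+G(P)$. The two rank bounds force $\rank P=d$, so $P=P_i$ for some $i$. Since $A_k+B_k\to I$, the
points eventually lie in $\cY^\circ$. Their coordinates in the chart of Lemma~\ref{lem:chart} are
$$ \bigl(\,A_k(A_k+B_k)^{-1},\ h+G(A_k)\,\bigr)\ \longrightarrow\ \bigl(\,P_i,\ h+G(P_i)\,\bigr). $$
Thus, for small $\eps$, all points of $\cY\cap L_\eps$ lie in the chart, as close as we wish to the zeros of $\Phi_0$.

Finally, in this chart the equations of $L_\eps$, divided by $\eps$, take the form
$$ \Phi_\eps(P,F)\,:=\,F-h-G(P+\eps PF)\,=\,0 . $$
The map $\Phi_\eps:\cZ\to\Sm$ is polynomial in $\eps$ and specializes to $\Phi_0$. By the Implicit
Function Theorem, each of the $r$ zeros of $\Phi_0$ has a neighborhood which, for all small $\eps$,
contains exactly one zero of $\Phi_\eps$, and that zero is nondegenerate. So the closures of $\cY$ and $L_\eps$
meet in exactly $r$ points. These are smooth points of $\cY$ at which the intersection is transversal.
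B\'ezout's Theorem gives $r=\deg\cY$.

An isolated zero of a holomorphic map between manifolds of equal dimension survives every small
perturbation of the map. Applied to $\Phi_0$, this proves the bound for arbitrary $(h,g)$.
\end{proof}

\begin{remark}\label{rmk:known}
The right hand side in Theorem~\ref{thm:main} has been studied before. It is the generic Euclidean
distance degree of the symmetric matrices of rank at most $d$, by \cite[Theorem 5.4]{DHOST}.
Graf von Bothmer and Ranestad \cite[Theorem~1.1]{BR} wrote each $\delta(m,n,d)$ as a sum of products of two
Pfaffians in the numbers $\psi_{ij}$ and $2^{j-1}$. What is new in Theorem~\ref{thm:main} is the
link to \eqref{eq:HF}. Note that $X$ is a smooth affine variety of dimension $D$, much smaller than the
determinantal variety. The comparison takes place between their conormal varieties.
\end{remark}

\section{Pfaffians}\label{sec3}

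Summing the formula in \cite{BR} expresses $\HF(d,n)$ by $\binom nd$ products of Pfaffians. We give
a direct proof of the more compact Theorem~\ref{thm:pf}, by a route that will also serve us in
Section~\ref{sec5}. Set $\Delta(x)=\prod_{i<j}(x_i-x_j)$ and $|x|=|x_1|+\cdots+|x_n|$, and consider the cone
$$ C_d\,=\,\{\,x\in\RR^n\,:\,x_1\ge\cdots\ge x_d\ge0\ge x_{d+1}\ge\cdots\ge x_n\,\}. $$
The following proof uses the method of Brion \cite{Bri} for degrees of spherical varieties.

\begin{proposition}\label{prop:integral}
Let $c_n=2^{\binom n2}/(1!\,2!\cdots(n-1)!)$. For $0\le d\le n$, we have
$$ \HF(d,n)\,=\,\deg\cY(d,n)\,=\,c_n\int_{C_d}\Delta(x)\,e^{-|x|}\,dx . $$
\end{proposition}

\begin{proof}
The first equality is Theorem~\ref{thm:main}; for $d=0$ and $d=n$ the cone $\cY$ is a linear space.
The bundle $\PP(\cE)$ of lines in \eqref{eq:E} maps birationally onto $\PP(\cY)$. Hence
$\chi(\PP(\cE),\mathcal O(k))=\chi(\Gr(d,n),\Sym^k\cE^*)$ is a polynomial in $k\geq 0$ with leading term
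$\deg\cY\cdot k^{N-1}/(N-1)!$.

The symmetric algebra of $\Sym^2W$ is the direct sum of the Schur modules $S_{2\lambda}W$, one for
each partition $\lambda$; see \cite[Section~2.3]{Wey}. Therefore
$$ \Sym^k\cE^*\,=\bigoplus_{|\lambda|+|\mu|=k}S_{2\lambda}\,\cU^*\otimes S_{2\mu}\cQ . $$
We index the summands by the lattice points $\nu=(\lambda_1,\ldots,\lambda_d,-\mu_{n-d},\ldots,-\mu_1)$ of $C_d$
with $|\nu|=k$. Each $\nu$ is dominant. By Bott's Theorem \cite[Section~4.1]{Wey}, the summand has no higher
cohomology, and its sections form an irreducible $GL(n)$-module of dimension
$$ \prod_{i<j}\frac{2\nu_i-2\nu_j+j-i}{j-i}\,=\,c_n\Delta(\nu)+\text{terms of lower degree}. $$
We add these dimensions over all $|\nu|\le K$, divide by $K^N$, and let $K\to\infty$. Since
$n+\deg\Delta=N$, the Riemann sums converge, and we obtain
\begin{equation}\label{eq:volume}
\frac{\deg\cY}{N!}\,=\,c_n\int_{x\in C_d,\ |x|\le1}\Delta(x)\,dx .
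\end{equation}
By homogeneity, $N!$ times the last integral equals $\int_{C_d}\Delta(x)e^{-|x|}dx$.
\end{proof}

As in \cite{BSS}, the number of solutions is a volume. Let $\Pi(d,n)\subset\RR^N$ be the polytope
of all real Gel'fand--Tsetlin patterns whose top row $x$ satisfies $x\in C_d$ and $|x|\le1$.

\begin{corollary}
The Hartree--Fock degree equals $2^{\binom n2}\,N!\,\vol\Pi(d,n)$.
\end{corollary}

\begin{proof}
The patterns with top row $x$ form a polytope of volume $\Delta(x)/(1!\cdots(n-1)!)$. Now use \eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
For integrable functions $f_1,\ldots,f_n$ on $\RR$, de Bruijn \cite{dB} proved
$$ \int_{x_1<\cdots<x_n}\det\bigl(f_i(x_j)\bigr)\,dx\,=\,\Pf(a_{ij}),\qquad
a_{ij}=\iint{\rm sgn}(y-x)f_i(x)f_j(y)\,dx\,dy. $$
For odd $n$, an index $0$ is added, with $a_{0j}=\int f_j$. Let
$p_i(x)=x^{i-1}e^{-x/2}/(2^i(i-1)!)$. We take
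$$ f_i(x)=z\,2^{i-1}p_i(x)\ \ \text{for }x>0,\qquad f_i(x)=(-2)^{i-1}p_i(-x)\ \ \text{for }x<0. $$
If exactly $d$ of the $x_j$ are positive, then
$$ \det\bigl(f_i(x_j)\bigr)\,=\,\frac{z^d\,e^{-|x|/2}}{2^n\,1!\cdots(n-1)!}\,\prod_{i<j}(x_j-x_i). $$
Reverse the order of the variables and replace $x$ by $2x$, which contributes the factor $2^N$.
By Proposition~\ref{prop:integral}, de Bruijn's integral becomes $\sum_d\HF(d,n)z^d$.

It remains to check $a_{ij}=m_{ij}$. The function $p_i$ is the density of the $i$th arrival time $T_i$
in a Poisson process of rate $1/2$. It has integral one, so $a_{0j}=m_{0j}$. Let $T'_j$ refer to an independent copy of the
process. Then $T_i<T'_j$ holds if and only if at least $i$ of the first $i+j-1$ arrivals belong to the first process.
For $1\le i<j$, this gives
$$ 2^{i+j-2}\bigl({\rm Prob}(T_i<T'_j)-{\rm Prob}(T'_j<T_i)\bigr)
\,=\,\frac12\sum_{k=i}^{j-1}\binom{i+j-1}{k}\,=\,\psi_{ij}, $$
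by Pascal's rule and the symmetry of binomial coefficients. So the quadrant $x,y>0$ contributes
$z^2\psi_{ij}$ to $a_{ij}$, and the quadrant $x,y<0$ contributes $-(-1)^{i+j}\psi_{ij}$. The quadrants
$x<0<y$ and $y<0<x$ contribute $-(-1)^i2^{i+j-2}z$ and $(-1)^j2^{i+j-2}z$. The total is $m_{ij}$.
\end{proof}

When the number of electrons is small, a formula in $d$ variables is more convenient.

\begin{proposition}\label{prop:coeff}
The Hartree--Fock degree is the coefficient of $x_1^{n-1}x_2^{n-2}\cdots x_d^{n-d}$ in
$$ \prod_{i=1}^d\frac{(1+x_i)^n}{1-2x_i}\,\prod_{1\le i<j\le d}\frac{x_i-x_j}{1-(x_i+x_j)^2}. $$
In particular, $\HF(d,n)\le(25/2)^D$.
\end{proposition}

\begin{proof}
The degree of $\cY$ is the Segre number $\int_{\Gr(d,n)}c(\cE)^{-1}$. Let $x_1,\ldots,x_d$ be the Chern
roots of $\cU^*$. Then $c(\Sym^2\cU)=\prod_{i\le j}(1-x_i-x_j)$. The exact sequence
$$ 0\to\Sym^2\cQ^*\to\Sym^2(\CC^n)^*\to(\CC^n)^*\otimes\cU^*\to\wedge^2\cU^*\to0 $$
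shows $c(\Sym^2\cQ^*)^{-1}=\prod_i(1+x_i)^n/\prod_{i<j}(1+x_i+x_j)$. The integral of a symmetric power
series $f$ over $\Gr(d,n)$ is the coefficient of the Schur polynomial of the $d\times(n-d)$ rectangle. That is the
coefficient of $x_1^{n-1}\cdots x_d^{n-d}$ in $f\cdot\prod_{i<j}(x_i-x_j)$, so the formula follows.

For the bound we may assume $d\le n-d$, since $\cY(d,n)\simeq\cY(n-d,n)$. Then $d^2\le D$. Our monomial has
degree $D+\binom d2$, and $nd=D+d^2$. Cauchy's estimate on the torus $|x_i|=1/4$ yields
$$ \HF(d,n)\,\le\,4^{D+\binom d2}\,(5/4)^{nd}\,2^d\,(2/3)^{\binom d2}\,\le\,5^D(5/2)^{d^2}\,\le\,(25/2)^D.\qedhere $$
\end{proof}

\begin{example}
For $d=1$, the coefficient is $\sum_{k<n}\binom nk2^{n-1-k}=(3^n-1)/2$. For $d=2$ and $n=4$, we expand
the last factor as $\sum_r(x_1-x_2)(x_1+x_2)^{2r}$. The terms $r=0,1,2$ contribute $84+36+2=122$,
in agreement with Example~\ref{ex:24}.
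\end{example}

\section{Molecules and real solutions}\label{sec4}

Our next goal is Theorem~\ref{thm:real}. Fix the nuclear potential $V(x)=-\sum_aZ_a/\|x-R_a\|$. A tuple
$\phi=(\phi_1,\ldots,\phi_n)$ of real functions in the Sobolev space $H^1(\RR^3)$ has the integrals
$$ S_{ij}=\int\phi_i\phi_j,\qquad h_{ij}=\int\tfrac12\nabla\phi_i\cdot\nabla\phi_j+V\phi_i\phi_j,\qquad
g_{ijkl}=\iint\frac{\phi_i(x)\phi_j(x)\phi_k(y)\phi_l(y)}{\|x-y\|}. $$
By Hardy's inequality, these are continuous multilinear expressions on $H^1$. We write
$\Psi(\phi)=(S,h,g)$, and we let $W$ be the real vector space of all triples with these symmetries. The map
$\Psi_0$ is defined in the same way with $V=0$. Both maps are equivariant for $O(n,\RR)$.

We show that Coulomb integrals impose no restriction on the energy function. The proof uses orbitals made of
widely separated pieces. This device was employed by O'Gorman, Irani, Whitfield and Fefferman \cite{OIWF} to
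approximate Hubbard Hamiltonians.

\begin{proposition}\label{prop:universal}
For every real pair $(h,g)$, there is an orthonormal basis of $n$ contracted Gaussians whose energy on
$\pGr(d,n)$ equals $c+\eps E_{h,g}$, for some $c\in\RR$ and $\eps>0$.
\end{proposition}

\begin{proof}
Let $\mathcal D=C_c^\infty(\RR^3,\RR)^n$. We first show that $\Psi_0(\mathcal D)$ spans $W$. Suppose that a
linear form $\sigma(S)+\eta(h)+\gamma(g)$ vanishes on it. When $\phi(x)$ is replaced by $t\phi(x/s)$, the
three terms scale by $t^2s^3$, $t^2s$ and $t^4s^5$. So each term vanishes separately. View $\gamma$ as a
symmetric bilinear form on symmetric matrices. Taking $\phi=\chi v$, with a bump function $\chi$ and $v\in\RR^n$,
we find $\sigma(vv^T)=\eta(vv^T)=\gamma(vv^T,vv^T)=0$. Taking $\phi=\chi_1v+\chi_2w$ with disjoint supports,
we then find $\gamma(vv^T,ww^T)=0$. Hence $\sigma$, $\eta$ and $\gamma$ are zero.

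For $k\ge1$, define $\Sigma_k:\mathcal D^k\to W$ by $\Sigma_k(\phi^1,\ldots,\phi^k)=\sum_a\Psi_0(\phi^a)$.
Let $\mathcal R\subset W$ be the set of values taken by the maps $\Sigma_k$ at points where their derivative is
surjective. We have $\Psi_0(\phi)=\int_0^1d\Psi_0(t\phi)\phi\,dt$. So the images of the derivatives of $\Psi_0$
span $W$. Finitely many of them suffice, and thus $\mathcal R\ne\varnothing$. The set $\mathcal R$ is open,
closed under addition, and stable under $O(n,\RR)$.

Fix an invariant Euclidean norm on $W$ and an open ball $B(p,r)\subset\mathcal R$. The group average $\bar p$ of $p$ lies in the
convex hull of the orbit of $p$. Approximating the weights by rational numbers, we find points $p_1,\ldots,p_\ell$
in that orbit with $\|\bar p-\frac1\ell\sum p_a\|<r$. Then
$$ q\,:=\,\ell\bar p\ \in\ B\bigl({\textstyle\sum}\,p_a,\ \ell r\bigr)\,=\,B(p_1,r)+\cdots+B(p_\ell,r)\ \subset\ \mathcal R . $$
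The point $q$ is invariant, so it has the form $(sI,h_0,g_0)$. Here $s>0$, because the first component is
positive semidefinite throughout the open set $\mathcal R$.

Choose $\phi^1(u),\ldots,\phi^k(u)\in\mathcal D$, depending affinely on $u\in\RR^{\dim W}$, such that the polynomial map
$u\mapsto\sum_a\Psi_0(\phi^a(u))$ sends $0$ to $q$ and has invertible derivative there. Translate the
$k$ pieces far away from each other and from the nuclei, and let $\phi(u)$ be their sum. The supports are
disjoint. So $\Psi(\phi(u))$ differs from our polynomial map only by Coulomb interactions of a piece
with another piece or with a nucleus. The coefficients of this difference tend to zero as the distances grow.
Next, replace the finitely many functions that define $\phi(u)$ by contracted Gaussians. These are dense in
$H^1$, so the coefficients again change as little as we like. The Inverse Function Theorem is stable under such
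perturbations. Hence $q$ lies in the interior of the image of $u\mapsto\Psi(\phi(u))$.

In particular, $(sI,\,h_0+\eps sh,\,g_0+\eps s^2g)$ is attained by contracted Gaussians for small $\eps>0$.
Dividing $\phi$ by $\sqrt s$ gives an orthonormal basis with integrals $(h_0/s,\,g_0/s^2)+\eps(h,g)$. The energy
is linear in the integrals. The first summand is invariant under $O(n,\RR)$, and hence under its Zariski closure $O(n)$. Its
energy is therefore constant on the orbit $\pGr(d,n)$.
\end{proof}

We now construct energies with many minima. Let $X_\RR$ be the set of real points of $\pGr(d,n)$.

\begin{lemma}\label{lem:minima}
For some real $(h,g)$, the energy has at least $(2/\sqrt e)^D$ nondegenerate local minima on $X_\RR$.
\end{lemma}

\begin{proof}
The translation $P\mapsto P-\frac dnI$ maps $X_\RR$ into the sphere of radius $\rho=\sqrt{D/n}$ in the
Euclidean space of traceless symmetric matrices. Let $L_1,\ldots,L_D$ be independent standard Gaussian
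elements of that space. Almost surely, the hyperplanes $\tr(L_aP)=0$ cut $X_\RR$ transversally in finitely many
points. Each of these points is a nondegenerate minimum of $\sum_a\tr(L_aP)^2$, and this function is an energy by
Lemma~\ref{lem:generic}. By the Crofton formula on spheres \cite{How}, the expected number of points is
$M=2\vol(X_\RR)/(\rho^D\vol(S^D))$. It suffices to prove $M\ge(4/e)^{D/2}$.

Put $m=n-d$. The Frobenius metric on $X_\RR$ is twice the standard metric on the real Grassmannian, so
$\vol(X_\RR)=2^{D/2}\prod_{i=1}^d\vol(S^{m+i-1})/\vol(S^{i-1})$. With $\vol(S^{j-1})=2\pi^{j/2}/\Gamma(j/2)$, we get
$$ M\,=\,\Bigl(\frac{2n}{D}\Bigr)^{D/2}\cdot\frac{\Gamma(\frac{D+1}2)}{\Gamma(\frac12)}\cdot
\prod_{i=1}^d\frac{\Gamma(\frac i2)}{\Gamma(\frac{m+i}2)} . $$
The function $\theta=\Gamma'/\Gamma$ is concave. For $x>\frac12$ it satisfies the standard inequalities
$\log(x-\frac12)<\theta(x)<\log x-\frac1{2x}\le\log(x-\frac14)$. The lower bound gives
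$$ \log\frac{\Gamma(\frac{D+1}2)}{\Gamma(\frac12)}\,=\int_0^{D/2}\theta(t+\tfrac12)\,dt\,\ge\,\frac D2\log\frac D{2e}. $$
Jensen's inequality and the upper bound give
$$ \sum_{i=1}^d\log\frac{\Gamma(\frac{m+i}2)}{\Gamma(\frac i2)}\,=\,\sum_{i=1}^d\int_0^{m/2}\theta(t+\tfrac i2)\,dt
\,\le\,\frac D2\,\theta\Bigl(\frac{n+1}4\Bigr)\,\le\,\frac D2\log\frac n4 . $$
Thus $M\ge\bigl(\frac{2n}D\cdot\frac D{2e}\cdot\frac4n\bigr)^{D/2}=(4/e)^{D/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Nondegenerate minima persist under small perturbations. So we may take the real pair $(h,g)$ in
Lemma~\ref{lem:minima} to be generic in the sense of Theorem~\ref{thm:main}. The basis furnished by
Proposition~\ref{prop:universal} has the same complex critical points and the same real local minima.
The upper bound is Proposition~\ref{prop:coeff}. It applies to the isolated solutions for all $(h,g)$, by
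Theorem~\ref{thm:main}.
\end{proof}

At half filling, $n=2d$, we obtain at least $(2/\sqrt e)^{d^2}$ local minima. For large $d$ this
far exceeds the dimension $\binom{2n}{2d}$ of the entire many-electron space.

\section{Complex and quaternionic orbitals}\label{sec5}

Closed-shell theory has three versions. We label them by $\beta=1,2,4$, according to whether the orbitals are real,
complex or quaternionic. The complexified spaces of Hermitian matrices are
$$ \Sm_1=\Sm,\qquad\Sm_2=\CC^{n\times n},\qquad\Sm_4=\{A\in\CC^{2n\times2n}:A=\Theta A^T\Theta^{-1}\}, $$
where $\Theta$ is the standard symplectic matrix. The groups $O(n)$, $GL(n)$ and $Sp(2n)$ act by conjugation.
The density matrices are the idempotents in $\Sm_\beta$ of rank $d$, or of rank $2d$ if $\beta=4$.

The case $\beta=2$ describes spin-free Hamiltonians in a complex basis. Here $h\in\Sm_2$, the only linear
symmetry of $g$ is $g_{ijkl}=g_{klij}$, and
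$$ E(P)\,=\,2\tr(hP)+\sum(2g_{ijkl}-g_{ilkj})P_{ji}P_{lk}. $$
The case $\beta=4$ is the Kramers-restricted model, which allows for spin-orbit coupling. Here
$$ E(P)\,=\,\tr(hP)+\tr(H_2\cdot\wedge^2P), $$
where $h\in\Sm_4$ and the two-body operator $H_2$ on $\wedge^2\CC^{2n}$ is invariant under time reversal. This means that
$(\wedge^2\Theta)^{-1}H_2$ is symmetric. Let $\HF_\beta(d,n)$ be the number of complex critical points for
generic data.

\begin{theorem}\label{thm:beta}
For $\beta\in\{1,2,4\}$, we have
$$ \HF_\beta(d,n)\,=\,\int_{C_d}\Delta(x)^\beta e^{-|x|}\,dx\ \Big/\int_{C_n}\Delta(x)^\beta e^{-|x|}\,dx . $$
\end{theorem}

\begin{proof}
For $\beta=1$ this follows from Proposition~\ref{prop:integral}. For the other cases we begin with the analogue of
Lemma~\ref{lem:generic}. If $\beta=2$, the map $g_{ijkl}\mapsto g_{ilkj}$ is an involution $\tau$ on the allowed tensors,
so $2-\tau$ is invertible. If $\beta=4$, the matrix $R=P\Theta$ is skew-symmetric, and the two-body term is an
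arbitrary linear combination of its minors $\mu_{ij,kl}=R_{ik}R_{jl}-R_{il}R_{jk}$. These span all quadratic forms, because
$$ 2R_{ij}R_{kl}\,=\,\mu_{ij,kl}+\mu_{ik,jl}-\mu_{il,jk}. $$
In both cases, $E$ is thus a generic quadratic polynomial on $\Sm_\beta$ without constant term.

Define $\cY_\beta\subset\Sm_\beta\times\Sm_\beta$ in the same way as $\cY$, doubling the rank bounds for $\beta=4$.
For $\beta=2$, a pair lies in $\cY_2$ if and only if ${\rm im}\,A\subseteq U\subseteq\ker B$ and
${\rm im}\,B\subseteq U'\subseteq\ker A$ for some subspaces of dimensions $d$ and $n-d$. For $\beta=4$, the first condition
suffices, with $\dim U=2d$. So $\cY_\beta$ is the birational image of the bundle
\begin{align*}
\cE_2&=(\cU\otimes\cQ'^*)\oplus(\cU'\otimes\cQ^*)&&\text{on }\ \Gr(d,n)\times\Gr(n-d,n),\\
\cE_4&=\wedge^2\cU\oplus\wedge^2\cQ^*&&\text{on }\ \Gr(2d,2n).
\end{align*}
It is irreducible of dimension $\dim\Sm_\beta=n+\beta\binom n2$.

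The rest of Section~\ref{sec2} uses only the following properties, which hold for all three spaces.
The space $\Sm_\beta$ contains $I$, the inverses of its invertible elements, and the products of commuting elements.
Commutators of its elements lie in the Lie algebra of the group. The trace form is nondegenerate on $\Sm_\beta$
and on that Lie algebra. Finally, similar elements lie in the same orbit. For $\beta=4$, this last property
follows from our square root argument, with $\Theta R^T\Theta^{-1}$ in place of $R^T$. We conclude that
$\HF_\beta(d,n)=\deg\cY_\beta$.

We compute the degree as in Proposition~\ref{prop:integral}. By \cite[Section~2.3]{Wey}, the symmetric algebra of
$W\otimes W'$ is $\bigoplus_\lambda S_\lambda W\otimes S_\lambda W'$, and that of $\wedge^2W$ is
$\bigoplus_\lambda S_{(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots)}W$. Hence the summands of $\Sym^k\cE_\beta^*$ are
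again indexed by the lattice points $\nu\in C_d$ with $|\nu|=k$, and Bott's Theorem applies. For $\beta=2$, the sections
form the tensor product of the $GL(n)$-module with highest weight $\nu$ and its dual. For $\beta=4$, they form,
up to duality, the $GL(2n)$-module with highest weight $(\nu_1,\nu_1,\ldots,\nu_n,\nu_n)$. By Weyl's formula, the dimension is a polynomial in $\nu$
with top degree part $c\,\Delta(\nu)^\beta$, where $c$ does not depend on $d$. Therefore
$\deg\cY_\beta=c\int_{C_d}\Delta^\beta e^{-|x|}dx$. For $d=n$ the variety is a linear space, and this determines $c$.
\end{proof}

\begin{example}
For $d=1$ and $n=2$, the real density matrices form the sphere $S^\beta$. Theorem~\ref{thm:beta} gives
$2(\beta+1)$, the familiar number of critical points of a quadratic polynomial on that sphere. For $\beta=2$,
the integral of $\Delta^2$ is a Hankel determinant of moments, and we obtain
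$$ \sum_{d=0}^n\HF_2(d,n)\,z^d\,=\,\det\left[\bigl(z+(-1)^{i+j}\bigr)\binom{i+j}{i}\right]_{0\le i,j<n}. $$
For $n=3$, this polynomial is $z^3+39z^2+39z+1$. \hfill$\diamond$
\end{example}

We end with a remark on computation and a remark on what remains open.

\begin{remark}
The variety $\cZ$ is a vector bundle over an open subset of $\Gr(d,n)$, so it is irreducible. For fixed
generic $g$, loops in the space of complex matrices $h$ therefore permute the solutions of \eqref{eq:HF} transitively.
A starting solution is easy to get: pick any $(P,F)\in\cZ$ and set $h=F-G(P)$. All other solutions can then be reached by
monodromy, and Theorem~\ref{thm:pf} says when the list is complete.
\end{remark}

\begin{remark}
Burton, Gross and Thom also ask about the unrestricted model, in which the two spins occupy different orbitals.
There the energy is not a generic quadratic polynomial in the density matrices. The analogue of Lemma~\ref{lem:generic} fails, and we
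do not obtain a formula. We also do not know whether all $\HF(d,n)$ solutions can be real when $2\le d\le n-2$.
The first case to decide is that of the $122$ solutions in Example~\ref{ex:24}.
\end{remark}

\end{document}
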